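\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Energy-critical NLS without induction on energy]{The defocusing energy-critical NLS in dimensions five and higher, without induction on energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Visan's theorem that finite-energy solutions of the defocusing energy-critical nonlinear Schr\"odinger equation in dimensions $n\geq 5$ are global and obey $L^{2(n+2)/(n-2)}_{t,x}$ bounds depending only on the energy. The proof rests on a Liouville theorem for weak limits of solutions. It uses no induction on energy, profile decomposition, stability theory, or Littlewood--Paley theory.
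\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq5$. This paper concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u=F(u):=|u|^{\frac4{n-2}}u,\\
u(0)=u_0\in\dot H^1(\R^n),
\end{cases}
\end{equation}
for a function $u:\R\times\R^n\to\C$. By a solution we always mean a solution of the Duhamel equation
\begin{equation}\label{duhamel}
u(t)=e^{i(t-t')\Delta}u(t')-i\int_{t'}^te^{i(t-s)\Delta}F(u(s))\,ds .
\end{equation}
The flow conserves the energy
$$
E(u)=\int_{\R^n}\Bigl(\tfrac12|\nabla u|^2+\tfrac{n-2}{2n}|u|^{\frac{2n}{n-2}}\Bigr)dx .
$$
Both the equation and the energy are unchanged by the maps
\begin{equation}\label{scaling}
u(t,x)\mapsto R^{\frac{n-2}2}u(t_0+R^2t,\,x_0+Rx),\qquad R>0,
\end{equation}
which we call \emph{rescalings}. The mass $\|u(t)\|_2^2$ is conserved when it is finite, but the energy gives no control over it.

Local solutions, and global solutions for small data, were constructed by Cazenave and Weissler \cite{CW}. Large radial data were treated by Bourgain \cite{Bourgain} and Grillakis \cite{Grillakis} in low dimensions, and by Tao \cite{TaoRadial} in all dimensions. The radial assumption was removed by Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} for $n=3$, by Ryckman and Visan \cite{RV} for $n=4$, and by Visan \cite{Visan} for $n\geq5$. Our purpose is to give a simpler proof of the last of these results.

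\begin{theorem}[Visan]\label{main}
Let $n\geq5$ and $u_0\in\dot H^1(\R^n)$. Then \eqref{nls} has exactly one global solution in $C^0_t\dot H^1_x\cap L^{\frac{2(n+2)}{n-2}}_{t,x}$, and
\begin{equation}\label{bound}
\int_\R\int_{\R^n}|u(t,x)|^{\frac{2(n+2)}{n-2}}\,dx\,dt\leq C(E(u_0)),
\end{equation}
where the constant depends only on the energy and the dimension. Moreover, $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.
\end{theorem}

The proof in \cite{Visan} combines induction on energy with a frequency-localized interaction Morawetz inequality. The simplest earlier proof that we know is that of Killip and Visan \cite{KV} (see also \cite{KVnotes}), which was written for the focusing equation and adapts to \eqref{nls}. Following Kenig and Merle \cite{KM}, it constructs an almost periodic minimal counterexample from the profile decomposition of \cite{Keraani} and the stability theorem of \cite{TV}; in high dimensions the latter needs exotic Strichartz estimates and fractional chain rules. The counterexample is then reduced to three scenarios, each excluded by its own argument. The recent solution of the three-dimensional focusing problem by Su and Zhao \cite{SZ} also starts from a minimal counterexample. For the mass-critical equation in two dimensions, Wang \cite{Wang} has recently dispensed with profile decompositions, by a modified-energy method unrelated to ours.

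Here we construct no minimal counterexample, and we never approximate one solution by a sum of others. Apart from the Sobolev and Rellich theorems, we quote only the dispersive and Strichartz estimates and the local theory in $H^1$. These are stated in Section~\ref{S:prelim}, and everything else is proved below. As in \cite{KV}, the argument uses compactness and gives no explicit value for the constant in \eqref{bound}.

\subsection{Outline of the proof of Theorem~\ref{main}}

Let $u$ be a solution on $[t_-,t_+]$, and let $u_\pm(t)=e^{i(t-t_\pm)\Delta}u(t_\pm)$ be the free waves that agree with $u$ at the endpoints. The quantity
\begin{equation}\label{N}
N(t):=\|u_-(t)\|_{\frac{2n}{n-4}}+\|u_+(t)\|_{\frac{2n}{n-4}}
\end{equation}
scales like a frequency, and by Strichartz its $L^2_t$ norm is bounded in terms of the energy. We will show that $u(t)$ cannot concentrate at spatial scales much smaller than $1/N(t)$. One application of the endpoint Strichartz estimate then gives \eqref{bound}. Comparing $u$ with $u_\pm$ is the device by which Tao \cite{TaoRadial} avoided induction on energy for radial data.

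If concentration at such scales did occur, we could rescale and pass to a weak limit in which the waves $u_\pm$ disappear but $u$ does not. We call such limits \emph{nonradiative}. They are defined in Section~\ref{S:limits}, after some standard estimates in Section~\ref{S:prelim}. The core of the paper is the proof that they vanish (Theorem~\ref{liouville}).

In Section~\ref{S:conc} we show that a nonzero nonradiative solution gives rise to one with a largest scale of concentration. In earlier nonradial proofs, control of the large scales comes from minimality. We obtain it from local conservation of mass, by a variant of the argument with nested bubbles in \cite{Bourgain,TaoRadial}.

In Section~\ref{S:mor} we show that weak limits of finite mass decay as $t\to\infty$. This follows from the interaction Morawetz inequality of \cite{CKSTT04}, in its tensor product form (see \cite{CGT}), with a cutoff in space and none in frequency.

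In Section~\ref{S:mass} we show that the solution from Section~\ref{S:conc} has finite mass, and then that this mass is zero. The plan comes from \cite{KV}: first gain a little spatial decay, then use the double Duhamel argument of \cite{CKSTT,TaoAttractor}. We carry out both steps differently. The decay comes from splitting $F(u)$ according to the size of $|u|$. Finite mass then follows from a single application of the double Duhamel argument to $u(t,x+h)-u(t,x)$, in place of an iteration through fractional Sobolev spaces.

Section~\ref{S:end} contains the rescaling argument and the proof of Theorem~\ref{main}. Reducing a dispersive problem to a Liouville theorem for weak limits is a strategy familiar from Martel and Merle \cite{MM}, and we borrow the word `nonradiative' from work on the wave equation \cite{DKM}.

\subsection{Notation}

We write
$$
p=\tfrac{n+2}{n-2},\qquad 2^*=\tfrac{2n}{n-2}=p+1,\qquad 2^{**}=\tfrac{2n}{n-4},
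$$
and $\|\cdot\|_r$ for the norm of $L^r(\R^n)$. The space $\dot H^1$ consists of those $f\in L^{2^*}$ with $\nabla f\in L^2$. For such $f$, Sobolev embedding gives $\|f\|_{2^*}\lesssim\|\nabla f\|_2$ and, as $n\geq5$, also $\|f\|_{2^{**}}\lesssim\|\nabla f\|_{2^*}$.

An energy bound $E_0>0$ is fixed throughout. The constants denoted by $C$ or implied by $\lesssim$ depend only on $n$ and $E_0$. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_L=B(0,L)$. We fix a smooth function $0\leq\chi\leq1$ that equals $1$ on $B_1$ and is supported in $B_2$, and set $\chi_L=\chi(\cdot/L)$. Repeated indices are summed.

\section{Strichartz estimates and local theory}\label{S:prelim}

The free propagator satisfies the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{b'}\lesssim|t|^{-n(\frac1b-\frac12)}\|f\|_b,\qquad 1\leq b\leq2,\quad \tfrac1b+\tfrac1{b'}=1 .
\end{equation}
A pair $(q,r)$ is \emph{admissible} if $2\leq q\leq\infty$ and $\frac2q+\frac nr=\frac n2$. This includes the endpoint $(2,2^*)$.

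\begin{theorem}[Strichartz estimates, \cite{KT}]\label{strichartz}
Let $I$ be an interval, $t_0\in I$, and let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible. If $f\in L^2$ and $G\in L^{\tilde q'}_tL^{\tilde r'}_x(I\times\R^n)$, then $v(t)=e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds$ lies in $C(I;L^2)$ and
$$
\|v\|_{L^q_tL^r_x(I\times\R^n)}\lesssim\|f\|_2+\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_x(I\times\R^n)} .
$$
\end{theorem}

\begin{theorem}[Local theory, {\cite{CW}, \cite[Section 4.5]{Cazenave}}]\label{local}
For $u_0\in H^1(\R^n)$, the problem \eqref{nls} has a solution $u\in C(I_{\max};H^1)$ on a maximal open interval $I_{\max}\ni0$. Its energy is constant, and $u,\nabla u\in L^2_tL^{2^*}_x(I\times\R^n)$ for every compact $I\subset I_{\max}$. If $\nabla u\in L^q_tL^r_x(I_{\max}\times\R^n)$ for all admissible $(q,r)$, then $I_{\max}=\R$.
\end{theorem}

By an \emph{$H^1$ solution} we will mean a solution as in Theorem~\ref{local}, with any initial time and with energy at most $E_0$, restricted to a compact interval. No bound on its mass is assumed, so this class is invariant under rescaling. By Sobolev and H\"older, $H^1$ solutions satisfy
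\begin{equation}\label{basic}
\|\nabla u(t)\|_2+\|u(t)\|_{2^*}+\|F(u(t))\|_{\frac{2n}{n+2}}+\|\nabla F(u(t))\|_{\frac{2n}{n+4}}\lesssim1 .
\end{equation}
They also obey, in the sense of distributions, the local conservation laws
\begin{equation}\label{laws}
\begin{aligned}
\partial_t|u|^2&=-2\partial_j\im(\bar u\,\partial_ju),\\
\partial_t\im(\bar u\,\partial_ju)&=\tfrac12\partial_j\Delta|u|^2-2\partial_k\re(\partial_j\bar u\,\partial_ku)-\tfrac2n\partial_j|u|^{2^*}.
\end{aligned}
\end{equation}
To justify these, mollify the equation in $x$. The nonlinear terms converge because $u,\nabla u$ lie in $L^2_tL^{2^*}_x$ while $F(u),\nabla F(u)$ lie in the dual space.

The following estimates are standard; compare \cite{Bourgain,TaoRadial}.

\begin{lemma}\label{three}
Let $u$ be an $H^1$ solution on $I$ and let $t,t'\in I$. Then
\begin{equation}\label{holder}
\|u(t)-e^{i(t-t')\Delta}u(t')\|_2+\|u(t)-u(t')\|_2\lesssim|t-t'|^{1/2},
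\end{equation}
and for all $x_0\in\R^n$ and $L>0$,
\begin{equation}\label{locmass}
\Bigl|\,\|\chi_L(\cdot-x_0)u(t)\|_2-\|\chi_L(\cdot-x_0)u(t')\|_2\Bigr|\lesssim\frac{|t-t'|}L .
\end{equation}
Finally, there is a constant $C_0=C_0(n,E_0)$ with the following property. If $\tau\in\R$, $S>0$, and either $t,t'\geq\tau+S$ or $t,t'\leq\tau-S$, then
\begin{equation}\label{distant}
\|e^{i(\tau-t)\Delta}u(t)-e^{i(\tau-t')\Delta}u(t')\|_{2^{**}}\leq C_0S^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Strichartz, the first term in \eqref{holder} is controlled by the $L^2_tL^{2n/(n+2)}_x$ norm of $F(u)$ between the times $t'$ and $t$, which is $O(|t-t'|^{1/2})$ by \eqref{basic}. For the second term, combine this with $\|e^{is\Delta}f-f\|_2\lesssim|s|^{1/2}\|\nabla f\|_2$.

For $\phi=\chi_L(\cdot-x_0)$, the first law in \eqref{laws} gives
$\bigl|\frac d{dt}\|\phi u\|_2^2\bigr|\lesssim L^{-1}\|\phi u\|_2\|\nabla u\|_2$, and \eqref{locmass} follows.

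Let $g$ be the function estimated in \eqref{distant}. Then $\|\nabla g\|_2\lesssim1$, while \eqref{duhamel}, \eqref{disp}, and \eqref{basic} give $\|\nabla g\|_{2^{**}}\lesssim\int_S^\infty s^{-2}\,ds=S^{-1}$. Hence
$$
\|g\|_{2^{**}}\lesssim\|\nabla g\|_{2^*}\leq\|\nabla g\|_2^{1/2}\|\nabla g\|_{2^{**}}^{1/2}\lesssim S^{-1/2}. \qedhere
$$
\end{proof}

\section{Weak limits of solutions}\label{S:limits}

We say that intervals $I_k$ \emph{exhaust} $\R$ if each compact interval $J$ lies in $I_k$ for all large $k$. Functions $u_k$ defined on such intervals \emph{converge locally} to $u:\R\times\R^n\to\C$ if $u_k\to u$ in $C(J;L^2(B_L))$ for all compact $J$ and all $L$.

\begin{definition}
A \emph{limit solution} is a local limit of $H^1$ solutions.
\end{definition}

Rescalings of limit solutions are limit solutions. We will not need to know that limit solutions conserve energy or are determined by their data.

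\begin{lemma}[Compactness]\label{compact}
Let $u_k$ be either a sequence of $H^1$ solutions on intervals exhausting $\R$, or a sequence of limit solutions. Then a subsequence converges locally to a limit solution $u$, and along it $u_k(t)\rightharpoonup u(t)$ in $\dot H^1$ for every $t$. Every limit solution satisfies \eqref{duhamel}, \eqref{basic}, \eqref{holder}, and \eqref{locmass}.
\end{lemma}

\begin{proof}
Suppose first that the $u_k$ are $H^1$ solutions. By \eqref{basic}, \eqref{holder}, and the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges locally to some $u$. As $u_k(t)$ is bounded in $\dot H^1$, it converges weakly there to $u(t)$. Thus $u$ inherits \eqref{basic}, \eqref{holder}, and \eqref{locmass}. Since $p<2^*$, we have $F(u_k(s))\to F(u(s))$ in $L^1_{\mathrm{loc}}$, and hence weakly in $L^{2n/(n+2)}$, for every $s$. Pairing \eqref{duhamel} with a Schwartz function and using dominated convergence shows that $u$ satisfies \eqref{duhamel}.

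If the $u_k$ are limit solutions, choose $H^1$ solutions within distance $1/k$ of $u_k$ in $C([-k,k];L^2(B_k))$, and apply the first case to these.
\end{proof}

The next definition is what remains of \eqref{distant} when the free wave at the far endpoint is absent.

\begin{definition}
A limit solution $u$ is \emph{nonradiative} if
\begin{equation}\label{nonrad}
\|e^{is\Delta}u(t)\|_{2^{**}}\leq C_0|s|^{-1/2}\qquad\text{for all $t\in\R$ and $s\neq0$}.
\end{equation}
\end{definition}

Condition \eqref{nonrad} is invariant under rescaling. By weak lower semicontinuity of the norm, it is also preserved under local limits. The next three sections prove the following result.

\begin{theorem}[Liouville theorem]\label{liouville}
The only nonradiative limit solution is $u\equiv0$.
\end{theorem}

\section{Space concentration and the largest scale}\label{S:conc}

The aim of this section is the following reduction.

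\begin{proposition}[Smallness at low amplitudes]\label{top}
Suppose that Theorem~\ref{liouville} fails. Then for every $\eps>0$ there is a nonzero nonradiative limit solution $v$ such that
\begin{equation}\label{small}
\sup_{t\in\R}\int_{|v(t,x)|\leq1}|v(t,x)|^{2^*}\,dx\leq\eps .
\end{equation}
\end{proposition}

We measure concentration at scale $R$ by
$$
\mu(f,R):=\sup_{x\in\R^n}R^{-1}\|f\|_{L^2(B(x,R))}.
$$
H\"older's inequality gives $\mu(f,R)\lesssim\|f\|_{2^*}$, and clearly $\mu(f,R)\leq R^{-1}\|f\|_2$. By density,
\begin{equation}\label{vanish}
\lim_{R\to\infty}\mu(f,R)=0\qquad\text{for every }f\in L^{2^*}.
\end{equation}
On a unit cube $Q$, H\"older and Sobolev give $\int_Q|g|^{2+4/n}\lesssim\|g\|_{L^2(Q)}^{4/n}\|g\|_{H^1(Q)}^2$. Summing over a tiling, we obtain the inequality of Lions \cite{Lions},
\begin{equation}\label{lions}
\int_{\R^n}|g|^{2+\frac4n}\,dx\lesssim\mu(g,1)^{\frac4n}\|g\|_{H^1}^2 .
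\end{equation}
Together with Maz'ya's truncation method \cite{Mazya}, it links the amplitude $R^{-(n-2)/2}$ to the scale $R$.

\begin{lemma}[Amplitude and scale]\label{amplitude}
If $f\in\dot H^1$ with $\|\nabla f\|_2\lesssim1$, and $0\leq\alpha<\beta\leq\infty$, then
$$
\int_{\alpha<|f|\leq\beta}|f|^{2^*}\,dx\lesssim\sup\Bigl\{\mu(f,R)^{\frac4n}:\ \tfrac\alpha4<R^{-\frac{n-2}2}<\tfrac\beta2\Bigr\}.
$$
\end{lemma}

\begin{proof}
Let $\lambda=R^{-(n-2)/2}$. We claim that
$$
\int_{2\lambda<|f|\leq4\lambda}|f|^{2^*}dx\lesssim\mu(f,R)^{\frac4n}\Bigl(\int_{\lambda<|f|\leq2\lambda}|\nabla f|^2dx+\lambda^{2^*}\bigl|\{|f|>\lambda\}\bigr|\Bigr).
$$
By scaling we may take $\lambda=R=1$, and then the claim follows from \eqref{lions} with $g=\min\{(|f|-1)_+,1\}$. Now sum over those $\lambda\in2^{\mathbb Z}$ with $\alpha/4<\lambda<\beta/2$. The expressions in parentheses add up to $O(\|\nabla f\|_2^2+\|f\|_{2^*}^{2^*})$.
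\end{proof}

\begin{proof}[Proof of Proposition~\ref{top}]
Let $u$ be a nonzero nonradiative limit solution. Choose $t_0$ with $u(t_0)\neq0$, and let $0<\eta<\mu(u(t_0),1)$ be small. Call $(t,R)$ a \emph{bubble} if $\mu(u(t),R)>\eta$. We claim that for every $k\geq1$ there is a bubble $(t,R)$ such that
\begin{equation}\label{nolarger}
\text{no bubble $(t',R')$ satisfies both $R'\geq2R$ and $|t'-t|\leq kR^2$.}
\end{equation}

Suppose that this fails for some $k$. Starting from $(t_0,R_0)=(t_0,1)$, we then find bubbles $(t_j,R_j)$ with $R_{j+1}\geq2R_j$ and $|t_{j+1}-t_j|\leq kR_j^2$. Summing a geometric series gives $|t_j-t_0|\leq kR_j^2$. Pick $x_j$ with $\|u(t_j)\|_{L^2(B(x_j,R_j))}>\eta R_j$. For $L\geq1$, the estimate \eqref{locmass} with radius $LR_j$ carries this mass to time $t_0$:
$$
\|u(t_0)\|_{L^2(B(x_j,2LR_j))}\geq\eta R_j-\frac{CkR_j}L .
$$
Fix $L$ so large that $Ck/L\leq\eta/2$. Then $\mu(u(t_0),2LR_j)\geq\eta/(4L)$ for all $j$. As $R_j\to\infty$, this contradicts \eqref{vanish}, and the claim is proved.

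Rescaling $u$ about a bubble obeying \eqref{nolarger}, we get nonradiative limit solutions $v_k$ with
$$
\|v_k(0)\|_{L^2(B_1)}>\eta\qquad\text{and}\qquad\mu(v_k(t),R)\leq\eta\quad\text{for }|t|\leq k,\ R\geq2 .
$$
By Lemma~\ref{compact}, a subsequence converges locally to a nonradiative limit solution $v$. It is nonzero, and $\mu(v(t),R)\leq\eta$ for all $t\in\R$ and $R\geq2$. Lemma~\ref{amplitude}, with $\alpha=0$ and $\beta=2^{1-(n-2)/2}$, gives
$$
\sup_t\int_{|v(t,x)|\leq\beta}|v(t,x)|^{2^*}dx\lesssim\eta^{\frac4n}.
$$
Take $\eta$ small depending on $\eps$, and rescale once more to turn $\beta$ into $1$.
\end{proof}

\section{A localized interaction Morawetz inequality}\label{S:mor}

This section is the only place where we use the sign of the nonlinearity, other than in \eqref{basic}.

\begin{proposition}[Finite mass implies decay]\label{morawetz}
If a limit solution $u$ belongs to $L^\infty_tL^2_x$, then $\|u(t)\|_r\to0$ as $t\to\infty$, for every $2<r<2^*$.
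\end{proposition}

The $H^1$ solutions that converge to $u$ may have unbounded mass. We therefore need a Morawetz inequality that involves only the mass in a ball.

\begin{lemma}\label{locmor}
Let $u$ be an $H^1$ solution or a limit solution, defined on a compact interval $J$. Let $L\geq1$ and $m=\sup_{t\in J}\|u(t)\|_{L^2(B_{2L})}^2$. Then
\begin{equation}\label{mor}
\int_J\int_{B_L}\int_{B_L}\frac{|u(t,x)|^2|u(t,y)|^2}{\langle x-y\rangle^3}\,dx\,dy\,dt\lesssim m^{3/2}+\frac{|J|}L\,(m+m^2).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous under local convergence, so we may assume that $u$ is an $H^1$ solution. Put $\Psi(t,x,y)=u(t,x)u(t,y)$. For real $a\in C_c^\infty(\R^{2n})$ let
$$
M(t)=2\int_{\R^{2n}}\partial_ja\,\im(\bar\Psi\,\partial_j\Psi)\,dx\,dy .
$$
Here and in the next display, $\partial_j$ and $\Delta$ refer to all $2n$ variables. From \eqref{laws} and the product rule we get the usual virial identity for $\Psi$:
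\begin{align*}
M'(t)=\int_{\R^{2n}}\Bigl[\,&4\,\partial_j\partial_ka\,\re(\partial_j\bar\Psi\,\partial_k\Psi)-(\Delta^2a)|\Psi|^2\\
&+\tfrac4n(\Delta_xa)|u(x)|^{2^*}|u(y)|^2+\tfrac4n(\Delta_ya)|u(x)|^2|u(y)|^{2^*}\Bigr]dx\,dy .
\end{align*}
Take $a(x,y)=\langle x-y\rangle\chi_L(x)\chi_L(y)$. Then $|\nabla a|\lesssim1$, and so $|M(t)|\lesssim m^{3/2}$ by Cauchy--Schwarz and \eqref{basic}.

Consider first the terms of $M'$ in which every derivative of $a$ falls on $\langle x-y\rangle$. This function is convex, and for $z\in\R^n$,
$$
-\Delta_z^2\langle z\rangle=\frac{(n-1)(n-3)}{\langle z\rangle^3}+\frac{6(n-3)}{\langle z\rangle^5}+\frac{15}{\langle z\rangle^7}.
$$
So all these terms are nonnegative, and the one coming from $\Delta^2a$ dominates the spatial integral in \eqref{mor}.

In each remaining term, at least one of the two or four derivatives falls on a cutoff. Its coefficient is therefore $O(L^{-1})$ and is supported in $B_{2L}\times B_{2L}$. By \eqref{basic}, these terms total $O(L^{-1}(m+m^2))$. Integrating over $J$ gives \eqref{mor}.
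\end{proof}

\begin{proof}[Proof of Proposition~\ref{morawetz}]
Now $m$ is bounded independently of $L$ and $J$. In \eqref{mor}, let $L\to\infty$ and then let $J$ increase to $\R$. Keeping only the region $|x-y|\leq2$, we find $\int_\R\mu(u(t),1)^4\,dt<\infty$. By \eqref{holder}, the function $t\mapsto\mu(u(t),1)$ is uniformly continuous, so it tends to zero. As $u$ is bounded in $H^1$, \eqref{lions} gives $\|u(t)\|_{2+4/n}\to0$. Interpolation with the bounds in $L^2$ and $L^{2^*}$ finishes the proof.
\end{proof}

\section{Finite mass and the Liouville theorem}\label{S:mass}

In this section we prove Theorem~\ref{liouville}. We fix the exponents
$$
\sigma=\tfrac2{n(n+2)}\qquad\text{and}\qquad r=2^*-\tfrac\sigma2 .
$$
Since $n\geq5$, we have $\max\{2,\,2(p-1)\}<r<2^*$.

\subsection{Additional decay}

\begin{proposition}\label{decay}
There exists $\eps=\eps(n,E_0)>0$ such that every nonradiative limit solution obeying \eqref{small} belongs to $L^\infty_tL^r_x$.
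\end{proposition}

The proof studies the nondecreasing function
$$
D(\lambda):=\sup_{t\in\R}\ \sup_{0<\nu\leq\lambda}\ \int_{\nu/2<|u(t,x)|\leq\nu}|u(t,x)|^{2^*}\,dx ,
$$
which obeys a superlinear recurrence.

\begin{lemma}\label{recurrence}
There exists $K_0=K_0(n,E_0)\geq2$ such that for every nonradiative limit solution, every $\lambda>0$, and every $K\geq K_0$,
\begin{equation}\label{rec}
D(\lambda/K)\lesssim(\log K)^{2p+1}D(\lambda)^p+K^{-\frac1{n-2}} .
\end{equation}
\end{lemma}

\begin{proof}
We must bound the integral in the definition of $D$ for a given $t$ and a given $\nu\leq\lambda/K$. Rescale so that $t=0$ and $\nu=1$. Then $\lambda\geq K$, so it is enough to show that
\begin{equation}\label{level}
\bigl|\{x:|u(0,x)|>\tfrac12\}\bigr|\lesssim(\log K)^{2p+1}D(K)^p+S^{-1},\qquad S:=K^{\frac1{n-2}} .
\end{equation}
Write $F(u)=F_1+F_2+F_3$, by restricting to the regions where $|u|\leq K^{-1}$, where $K^{-1}<|u|\leq K$, and where $|u|>K$, respectively. The middle region meets $O(\log K)$ dyadic ranges of $|u|$. Recalling that $2^*=p+1$, we have at every time
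$$
\|F_1\|_2\lesssim K^{-\frac{p-1}2}=S^{-2},\qquad
\|F_2\|_{\frac{2n}{n+2}}^{2^*}\lesssim\bigl(D(K)\log K\bigr)^p,\qquad
\|F_3\|_1\lesssim K^{-1}.
$$
By \eqref{duhamel}, $u(0)=f_0+f_1+f_2+f_3+f_4$, where
$$
f_0=u(0)-e^{-i\Delta/S}u(1/S),\qquad f_4=e^{-iS\Delta}u(S),
$$
and $f_j=i\int_{1/S}^Se^{-is\Delta}F_j(s)\,ds$ for $j=1,2,3$. We estimate $f_0$ by \eqref{holder}, $f_4$ by \eqref{nonrad}, and the other three terms by \eqref{disp}:
\begin{gather*}
\|f_0\|_2\lesssim S^{-1/2},\qquad\|f_1\|_2\lesssim S^{-1},\qquad\|f_4\|_{2^{**}}\lesssim S^{-1/2},\\
\|f_2\|_{2^*}^{2^*}\lesssim(\log S)^{2^*}\bigl(D(K)\log K\bigr)^p,\qquad
\|f_3\|_\infty\lesssim S^{\frac{n-2}2}K^{-1}=K^{-1/2}.
\end{gather*}
If $K_0$ is large, then $|f_3|\leq\frac1{10}$ everywhere. So wherever $|u(0)|>\frac12$, one of the other four functions exceeds $\frac1{10}$ in modulus. Chebyshev's inequality now gives \eqref{level}.
\end{proof}

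\begin{proof}[Proof of Proposition~\ref{decay}]
Let $\theta=\frac n{n-2}$, so that $1<\theta<p$. Suppose that $D(\lambda)\leq\delta\leq\eps$. If $\eps$ is small enough, then \eqref{rec} with $K=\delta^{-(n+2)}$ gives
$$
D(\delta^{n+2}\lambda)\leq C\delta^p\bigl(\log\tfrac1\delta\bigr)^{2p+1}\leq\delta^\theta .
$$
Define $\delta_j=\eps^{\theta^j}$, $\lambda_0=1$, and $\lambda_{j+1}=\delta_j^{n+2}\lambda_j$. By \eqref{small} we have $D(1)\leq\eps$, so $D(\lambda_j)\leq\delta_j$ for all $j$ by induction. Summing the geometric series in the exponent shows that $\lambda_{j+1}\geq\delta_j^{(n+2)\theta/(\theta-1)}=\delta_j^{1/\sigma}$. Thus $D(\lambda)\leq\delta_j\leq\lambda^\sigma$ whenever $\lambda_{j+1}<\lambda\leq\lambda_j$, that is, $D(\lambda)\leq\lambda^\sigma$ for all $0<\lambda\leq1$. Consequently,
$$
\int_{\R^n}|u(t)|^r\,dx\lesssim\int_{|u(t)|>1}|u(t)|^{2^*}dx+\sum_{l\geq0}2^{l\sigma/2}D(2^{-l})\lesssim1 . \qedhere
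$$
\end{proof}

\subsection{The double Duhamel argument}

Define $b$ and $\gamma$ by
$$
\tfrac1b=\tfrac12+\tfrac{p-1}r\qquad\text{and}\qquad\gamma=n\bigl(\tfrac1b-\tfrac12\bigr).
$$
Then $1<b<2$. The gain from Proposition~\ref{decay} is that $\gamma>2$; the exponent $2^*$ in place of $r$ would give $\gamma=2$.

\begin{lemma}\label{double}
Let $u\in L^\infty_tL^r_x$ be a nonradiative limit solution. Let $w$ be either $u$ itself or a difference $u(t,x+h)-u(t,x)$, and assume that $w\in L^\infty_tL^2_x$. Then for all $t\in\R$ and $T>0$,
\begin{equation}\label{dd}
\|w(t)\|_2^2\lesssim T+T^{2-\gamma}\,\|w\|_{L^\infty_tL^2_x}^2\,\|u\|_{L^\infty_tL^r_x}^{p-1}\,\sup_{s\geq t}\|u(s)\|_r^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $t=0$. Let $G$ be $F(u)$ in the first case, and the corresponding difference of $F(u)$ in the second. By \eqref{basic}, H\"older, and the inequality $|F(z)-F(z')|\lesssim(|z|+|z'|)^{p-1}|z-z'|$,
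\begin{equation}\label{G}
\|G(s)\|_{\frac{2n}{n+2}}\lesssim1\qquad\text{and}\qquad\|G(s)\|_b\lesssim\|u(s)\|_r^{p-1}\|w(s)\|_2 .
\end{equation}
For $S,S'>0$, consider the $L^2$ functions
\begin{align*}
X_S&:=w(0)-e^{-iS\Delta}w(S)=i\int_0^Se^{-is\Delta}G(s)\,ds,\\
Y_{S'}&:=w(0)-e^{iS'\Delta}w(-S')=-i\int_0^{S'}e^{is'\Delta}G(-s')\,ds'.
\end{align*}
Take their inner product, and apply \eqref{disp} with the exponent $\frac{2n}{n+2}$ where $s+s'\leq T$ and with the exponent $b$ where $s+s'>T$. This gives
$$
|\langle X_S,Y_{S'}\rangle|\lesssim\iint_{s+s'\leq T}\frac{ds\,ds'}{s+s'}+\iint_{s+s'>T}\frac{\|G(s)\|_b\|G(-s')\|_b}{(s+s')^\gamma}\,ds\,ds',
$$
where $s,s'>0$ in both integrals. (To justify the interchange of integrals, first apply $e^{\kappa\Delta}$ to $X_S$ and $Y_{S'}$. This puts $G$ in $L^\infty_tL^2_x$ without increasing the norms in \eqref{G}. Then let $\kappa\downarrow0$.) As $\gamma>2$, it follows from \eqref{G} that $|\langle X_S,Y_{S'}\rangle|$ is controlled by the right side of \eqref{dd}.

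The functions $e^{-is\Delta}w(s)$ are bounded in $L^2$, and by \eqref{nonrad} they tend to zero in $L^{2^{**}}$ as $|s|\to\infty$. Hence $X_S$ and $Y_{S'}$ both converge weakly in $L^2$ to $w(0)$. Let $S'\to\infty$ and then $S\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Suppose that the theorem fails. Propositions~\ref{top} and~\ref{decay} provide a nonzero nonradiative limit solution $u\in L^\infty_tL^r_x$.

First let $w(t,x)=u(t,x+h)-u(t,x)$. Since $\|w(t)\|_2\leq|h|\,\|\nabla u(t)\|_2$, Lemma~\ref{double} applies. Take the supremum over $t$ in \eqref{dd}, and choose $T$ large enough, independently of $h$, to absorb the last term. We obtain
$$
\sup_{h\in\R^n}\ \sup_{t\in\R}\|u(t,\cdot+h)-u(t)\|_2<\infty .
$$
As $|h|\to\infty$, the translates $u(t,\cdot+h)$ tend weakly to zero in $L^{2^*}$. Therefore $u\in L^\infty_tL^2_x$.

Proposition~\ref{morawetz} now shows that $\|u(t)\|_r\to0$ as $t\to\infty$. Apply Lemma~\ref{double} with $w=u$, and let $t\to\infty$ and then $T\to0$. This gives $\|u(t)\|_2\to0$. But $\|u(t)\|_2$ is constant, as one sees by letting $L\to\infty$ in \eqref{locmass}. Thus $u\equiv0$, a contradiction.
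\end{proof}

\section{The contradiction argument}\label{S:end}

We now return to $H^1$ solutions, and use Theorem~\ref{liouville} to show that the free waves $u_\pm$ limit the concentration of $u$.

\begin{proposition}[Concentration requires radiation]\label{key}
For every $\eps>0$ there exists $A=A(\eps,n,E_0)$ with the following property. If $u$ is an $H^1$ solution on $[t_-,t_+]$ and $N(t)\in[0,\infty]$ is defined by \eqref{N}, then
$$
\int_{|u(t,x)|>AN(t)^{(n-2)/2}}|u(t,x)|^{2^*}\,dx\leq\eps\qquad\text{for all }t\in[t_-,t_+].
$$
\end{proposition}

\begin{proof}
Suppose not. For each $k$, let $u_k$ be an $H^1$ solution on $[t_{k,-},t_{k,+}]$ that violates the conclusion with $A=k$ at some time $t_k$. Lemma~\ref{amplitude} with $\beta=\infty$ gives $c>0$ and scales $R_k$ such that
$$
\mu(u_k(t_k),R_k)>c\qquad\text{and}\qquad\bigl(R_kN_k(t_k)\bigr)^{\frac{n-2}2}<\tfrac4k .
$$
The rescaling \eqref{scaling} multiplies $N$ by $R$. After rescaling, we may therefore assume that $t_k=0$,
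\begin{equation}\label{normalized}
\|u_k(0)\|_{L^2(B_1)}\geq c,\qquad\text{and}\qquad\|u_{k,\pm}(0)\|_{2^{**}}\to0 .
\end{equation}
The functions $u_{k,\pm}(0)$ are bounded in $\dot H^1$, so they tend weakly to zero there. By strong continuity of the free propagator,
\begin{equation}\label{weak}
u_{k,\pm}(\tau_k)\rightharpoonup0\quad\text{in }\dot H^1\quad\text{for every bounded sequence }\tau_k .
\end{equation}

We first check that the intervals exhaust $\R$. Suppose, say, that $t_{k,+}\leq T$ along a subsequence. Then $u_k(t_{k,+})=u_{k,+}(t_{k,+})$ tends to zero in $L^2_{\mathrm{loc}}$, by \eqref{weak} and Rellich's theorem. From \eqref{normalized} and \eqref{locmass} we get $c\leq CT/L$ for every $L\geq1$, which is absurd. The left endpoints are handled in the same way.

By Lemma~\ref{compact}, a subsequence converges locally to a limit solution $u$, which is nonzero by \eqref{normalized}. Fix $t\in\R$ and $s\neq0$, and let $\pm$ be the sign of $-s$. For large $k$, the estimate \eqref{distant} with $\tau=t+s$, $S=|s|$, and $t'=t_{k,\pm}$ reads
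$$
\|e^{is\Delta}u_k(t)-u_{k,\pm}(t+s)\|_{2^{**}}\leq C_0|s|^{-1/2}.
$$
Letting $k\to\infty$ and using \eqref{weak}, we see that $u$ satisfies \eqref{nonrad}. This contradicts Theorem~\ref{liouville}.
\end{proof}

To deduce a spacetime bound we split the nonlinearity at a time-dependent threshold, much as in the regularity criterion of \cite{CS} for the Navier--Stokes equations.

\begin{corollary}[A priori bound]\label{apriori}
Every $H^1$ solution on a compact interval $I$ satisfies $\|\nabla u\|_{L^2_tL^{2^*}_x(I\times\R^n)}\lesssim1$.
\end{corollary}

\begin{proof}
We have $|\nabla F(u)|\lesssim|u|^{\frac4{n-2}}|\nabla u|$. Let $\eps$ and $A$ be as in Proposition~\ref{key}. Outside the region considered there, $|u|^{\frac4{n-2}}\leq A^{\frac2{n-2}}N(t)|u|^{\frac2{n-2}}$, and $|u(t)|^{\frac2{n-2}}$ is bounded in $L^n$. Using H\"older on each of the two regions, together with $\|\nabla u(t)\|_2\lesssim1$, we get
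$$
\|\nabla F(u(t))\|_{\frac{2n}{n+2}}\lesssim\eps^{\frac2n}\|\nabla u(t)\|_{2^*}+A^{\frac2{n-2}}N(t).
$$
By Sobolev and Strichartz, $\|N\|_{L^2_t}\lesssim\|\nabla u_-\|_{L^2_tL^{2^*}_x}+\|\nabla u_+\|_{L^2_tL^{2^*}_x}\lesssim1$. The endpoint Strichartz estimate for $\nabla u$ therefore gives
$$
\|\nabla u\|_{L^2_tL^{2^*}_x}\lesssim1+\eps^{\frac2n}\|\nabla u\|_{L^2_tL^{2^*}_x}+A^{\frac2{n-2}} .
$$
The left side is finite by Theorem~\ref{local}. Choosing $\eps=\eps(n,E_0)$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $E_0=E(u_0)+1$, and choose $u_{0,k}\in H^1$ with $E(u_{0,k})\leq E_0$ and $u_{0,k}\to u_0$ in $\dot H^1$. Corollary~\ref{apriori}, interpolated with \eqref{basic}, bounds all admissible norms of the gradients of the corresponding solutions $u_k$. By Theorem~\ref{local}, these solutions are global. By Lemma~\ref{compact}, a subsequence converges locally to a limit solution $u$. It satisfies \eqref{duhamel} and $u(0)=u_0$, and by weak lower semicontinuity $\|\nabla u\|_{L^2_tL^{2^*}_x(\R\times\R^n)}\lesssim1$. Hence
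$$
\int_\R\int_{\R^n}|u|^{\frac{2(n+2)}{n-2}}dx\,dt\leq\int_\R\|u(t)\|_{2^*}^{\frac8{n-2}}\|u(t)\|_{2^{**}}^2\,dt\lesssim1,
$$
which is \eqref{bound}. H\"older's inequality also gives $\nabla F(u)\in L^2_tL^{2n/(n+2)}_x(\R\times\R^n)$. By Strichartz, it follows that $u\in C^0_t\dot H^1_x$ and that $e^{-it\Delta}u(t)$ is Cauchy in $\dot H^1$ as $t\to\pm\infty$.

It remains to prove uniqueness. Let $u$ and $v$ be solutions in the class of Theorem~\ref{main} that agree at some point of a compact interval $J$. Then $F(u)-F(v)\in L^2_tL^{2n/(n+2)}_x(J\times\R^n)$, so $u-v\in L^{2(n+2)/n}_{t,x}(J\times\R^n)$ by Strichartz. Another use of Strichartz, followed by H\"older, gives on $J\times\R^n$
$$
\|u-v\|_{L^{\frac{2(n+2)}n}_{t,x}}\lesssim\|F(u)-F(v)\|_{L^{\frac{2(n+2)}{n+4}}_{t,x}}
\lesssim\bigl\||u|+|v|\bigr\|_{L^{\frac{2(n+2)}{n-2}}_{t,x}}^{\frac4{n-2}}\|u-v\|_{L^{\frac{2(n+2)}n}_{t,x}} .
$$
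So $u=v$ on $J$ if $J$ is short enough. The set of times at which $u(t)=v(t)$ is thus open and closed, and it contains $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics \textbf{10}, Amer. Math. Soc., 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14} (1990), 807--836.

\bibitem{CS} A. Cheskidov and R. Shvydkoy, \emph{A unified approach to regularity problems for the 3D Navier--Stokes and Euler equations: the use of Kolmogorov's dissipation range}, J. Math. Fluid Mech. \textbf{16} (2014), 263--273.

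\bibitem{CGT} J. Colliander, M. Grillakis, and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 920--968.

\bibitem{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{DKM} T. Duyckaerts, C. Kenig, and F. Merle, \emph{Soliton resolution for the radial critical wave equation in all odd space dimensions}, Acta Math. \textbf{230} (2023), 1--92.

\bibitem{Grillakis} M. Grillakis, \emph{On nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations \textbf{25} (2000), 1827--1844.

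\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{Keraani} S. Keraani, \emph{On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations}, J. Differential Equations \textbf{175} (2001), 353--392.

\bibitem{KV} R. Killip and M. Visan, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. \textbf{132} (2010), 361--424.

\bibitem{KVnotes} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, Clay Math. Proc. \textbf{17} (2013), 325--437.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

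\bibitem{MM} Y. Martel and F. Merle, \emph{A Liouville theorem for the critical generalized Korteweg--de Vries equation}, J. Math. Pures Appl. \textbf{79} (2000), 339--425.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev spaces}, Springer, 1985.

\bibitem{RV} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. \textbf{129} (2007), 1--60.

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, preprint (2026), arXiv:2609.30228.

\bibitem{TaoRadial} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data}, New York J. Math. \textbf{11} (2005), 57--80.

\bibitem{TaoAttractor} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 1--53.

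\bibitem{TV} T. Tao and M. Visan, \emph{Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions}, Electron. J. Differential Equations (2005), No. 118, 1--28.

\bibitem{Visan} M. Visan, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. \textbf{138} (2007), 281--374.

\bibitem{Wang} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, preprint (2026), arXiv:2611.41180.

\end{thebibliography}

\end{document}
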